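\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrem}[theorem]{Notation and Reminder}
\newtheorem{convention}[theorem]{Convention and Notation}
\newcommand\PP{\mathbb{P}}
\newcommand\FF{\mathbb{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cK{\mathcal{K}}
\newcommand\cC{\mathcal{C}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
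\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\e}{e}

\begin{document}

\title[SURFACES OF MAXIMAL SECTIONAL REGULARITY]{ON THE REGULARITY AND COHOMOLOGY OF SURFACES OF MAXIMAL SECTIONAL REGULARITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$ be a surface of maximal sectional regularity and of degree $d>r\geq 5$. Brodmann, Lee, Park and Schenzel proved that $\reg(X)=d-r+3$. When $X$ meets a plane $\FF$ in a curve of degree $d-r+3$, they also described the cohomology, the depth and the number of quadrics of $X$ and of $X\cup\FF$. We give a short proof of these results in arbitrary characteristic. It rests on one Koszul presentation on $\PP^1$, used in two twists. The same argument gives $\reg(X\cup\FF)\leq\max\{3,d-2r+7\}$, and this answers the questions with which their paper ends.
\end{abstract}

\maketitle

\section{Introduction}

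\subsection*{Surfaces of maximal sectional regularity}
Let $X\subset\PP^r$ be a non-degenerate integral surface of degree $d>r\geq5$ over an algebraically closed field. By \cite{GLP}, a general hyperplane section of $X$ has regularity at most $d-r+3$. If this value is attained, $X$ is said to be of \emph{maximal sectional regularity}. Brodmann, Lee, Park and Schenzel classified these surfaces in \cite{BLPS1}. Apart from certain divisors on $S(1,1,1)\subset\PP^5$ (\emph{type I}), they are the surfaces which meet some plane $\FF$ in a curve of degree $d-r+3$ (\emph{type II}).

The main result of their paper \cite{BLPS2} is the equality $\reg(X)=d-r+3$, together with a description of the cohomology of $X$ and of $Y:=X\cup\FF$ for type II \cite[Theorem 5.2]{BLPS2}. We prove the equality for both types, and we prove every assertion of that theorem. The classification is not used.

\subsection*{The method and its sources}
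In \cite{BLPS2} the regularity is bounded by combining a theorem of Ahn and Kwak \cite{AK} on projections of $N_{2,p}$-varieties with a bound of Chardin, Fall and Nagel \cite{ChFN}. The cohomology of $X$ is then studied through the $S_2$-cover of its coordinate ring. The assertions on $Y$, on the depths and on the quadrics are lifted from a hyperplane section, by means of a series of results from \cite{BS} on curves of maximal regularity.

We work instead on the base $\PP^1$ of the scroll which normalizes $X$. There the functor $H^1$ is right exact. Applied to a Koszul complex, it gives a linear presentation of a module $Q^{(m)}$ of dimension at most one, for each twist $m\geq0$. The module $Q^{(0)}$ is the normalization modulo the coordinate ring, and it bounds $\reg(X)$. Our main observation is that, for type II, the module $Q:=Q^{(r-3)}(-1)$ has the local cohomology
\[
H^0(Q)\cong H^1_*(\PP^r,\cI_Y),\qquad H^1(Q)\cong H^2_*(\PP^r,\cI_Y).
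\]
What remains is to count the generators of $Q$. So we need neither \cite{AK}, nor the $S_2$-cover, nor any result of \cite{BS}.

Several ingredients are due to others; we include their short proofs. Lemma \ref{lem:linear}(a) is a special case of \cite[Corollary 2.4]{ChFN}, proved by the method of almost exact complexes from \cite{GLP}. Proposition \ref{prop:scroll} is the surface case of \cite[Theorem 4.1]{BLPS1}. The idea of applying the former to the normalization modulo the coordinate ring comes from \cite{BLPS2}, and so does the sequence \eqref{eq:XY}. The divisor class in Lemma \ref{lem:plane}(a) appears in \cite[Theorem 1.3]{BLPS0}. Kernel bundles on a curve and their twists go back to \cite{GLP}; they were applied to smooth scrolls by Bertin \cite{Be} and by Niu and Park \cite{NP}.

\subsection*{Preview of results}
\textit{Section 2:} We list the classical facts which we use, and prove a lemma on linearly presented modules.\\
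\textit{Section 3:} We present the modules $Q^{(m)}$ (see Proposition \ref{prop:pres}) and deduce that $\reg(X)=d-r+3$ (see Theorem \ref{thm:reg}).\\
\textit{Section 4:} We prove \cite[Theorem 5.2]{BLPS2}, with two assertions sharpened and with cones no longer excluded (see Theorem \ref{thm:main}).\\
\textit{Section 5:} We deduce that the index of normality of a surface of type II is at most $d-2r+5$. This settles \cite[Problem and Remark 7.7]{BLPS2}.

\section{Preliminaries}

\subsection*{Notation and classical results}

\begin{notrem}
(A) Let $\Bbbk$ be an algebraically closed field, let $r\geq 4$, let $S=\Bbbk[x_0,\ldots,x_r]$ and let $\PP^r=\Proj(S)$. For a finitely generated graded $S$-module $M$ we write $H^i(M)$ for the local cohomology with respect to $S_+$, and $h^i(M)_j$ for the dimension of $H^i(M)_j$. Thus $\reg(M)=\sup\{i+j\mid H^i(M)_j\neq0\}$. We put $\binom n2=0$ for all $n<2$.

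(B) Let $Z\subset\PP^r$ be a closed subscheme of dimension two with homogeneous coordinate ring $A_Z$. Then $H^i(A_Z)\cong H^i_*(\PP^r,\cI_Z)$ for $i=1,2,3$, and
\[
\reg(Z)=\reg(A_Z)+1,\qquad \depth(Z)=\min\{i\mid H^i(A_Z)\neq0\}.
\]
If $Z$ is integral, $\e(Z)$ denotes the sum of the lengths of the modules $H^1_{\mathfrak m_z}(\cO_{Z,z})$ over the closed points $z\in Z$. Equivalently, $\e(Z)=h^2(A_Z)_j$ for $j\ll0$.
\end{notrem}

\begin{reminder}\label{rem:classical}
(A) (See \cite[Theorem 3.1]{GLP}.) A non-degenerate integral curve in $\PP^n$, $n\geq3$, of degree $d\geq n+2$ and regularity $d-n+2$ is smooth and rational.

(B) (Del Pezzo; see \cite{EH}.) A non-degenerate integral surface of degree $d\geq5$ in $\PP^{d+1}$ is a rational normal scroll $S(a,d-a)$ with $0\leq a\leq d/2$. It is a cone if $a=0$, and smooth otherwise.

(C) (See \cite[Section A2.6]{E}.) A homogeneous map $S(-1)^s\to S^t$ with $s\geq t\geq1$ is the first differential $G_1\to G_0$ of a finite complex $G_\bullet$ of graded free modules, its \emph{Buchsbaum--Rim complex}. For $i\geq2$, the module $G_i$ is a sum of copies of $S(-t-i+1)$. The complex is exact outside the support of the cokernel of the given map.
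\end{reminder}

\subsection*{Linearly presented modules}

\begin{lemma}\label{lem:linear}
Let $M$ be a graded $S$-module of dimension at most one with a presentation $S(-c-1)^s\to S(-c)^t\to M\to0$. Then:
\begin{itemize}
\item[\rm(a)] $\reg(M)\leq c+t-1$.
\item[\rm(b)] $h^1(M)_j=h^1(M)_{j-1}$ for $j<c$, and $h^1(M)_j\leq\max\{0,h^1(M)_{j-1}-1\}$ for $j\geq c$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $c=0$ and $M\neq0$. As $M$ is a torsion module, $s\geq t\geq1$.

(a): Let $G_\bullet$ be the Buchsbaum--Rim complex of the presentation. Let $N_i$ and $M_i$ be the image and the cokernel of $G_{i+1}\to G_i$. The kernel of $M_{i+1}\twoheadrightarrow N_i$ is a homology module of $G_\bullet$, so it has dimension at most one. Hence $H^{p+1}(M_{i+1})\to H^{p+1}(N_i)$ is onto for all $p\geq0$. The exact sequences $H^p(G_i)\to H^p(M_i)\to H^{p+1}(N_i)$ now give
\[
\reg(M_i)\leq\max\{\reg(G_i),\reg(M_{i+1})-1\}.
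\]
As $M_0=M$ and $M_i=0$ for $i\gg0$, we get $\reg(M)\leq\max_i\{\reg(G_i)-i\}\leq t-1$.

(b): A general linear form $h$ is a non-zero divisor on $M':=M/H^0(M)$, and yields exact sequences
\[
0\to(M'/hM')_j\to H^1(M)_{j-1}\to H^1(M)_j\to0.
\]
The first term vanishes for $j<0$. If it vanishes for some $j\geq0$, it vanishes in all higher degrees. In that case $H^1(M)_j\cong H^1(M)_n=0$ for $n\gg0$.
\end{proof}

\section{Sectionally Smooth Rational Surfaces}

\subsection*{The normalization}

\begin{convention}\label{conv:ssr}
Let $X\subset\PP^r$ be a non-degenerate integral surface of degree $d>r\geq4$ whose general hyperplane section $\cC$ is smooth and rational. By Reminder \ref{rem:classical}(A), this includes all surfaces of maximal sectional regularity. Let $I\subset S$ be the ideal of $X$ and let $A:=S/I$. Let $\widetilde X\to X$ be the normalization, and put $B:=\bigoplus_{j\geq0}H^0(\widetilde X,\cO_{\widetilde X}(j))$.
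\end{convention}

\begin{proposition}\label{prop:scroll}
The set $\Sing(X)$ is finite, and $B$ is the homogeneous coordinate ring of a scroll $\widetilde X=S(a,d-a)\subset\PP^{d+1}$. So $X$ is either a cone over $\cC$, or the image of a smooth scroll under a projection which is an isomorphism outside a finite set.
\end{proposition}

\begin{proof}
As $X$ is smooth along the ample divisor $\cC$, the set $\Sing(X)$ is finite, and we may view $\cC$ as the divisor of a linear form $h$ on $\widetilde X$. The generic member of a general pencil of hyperplane sections is a smooth curve of genus zero, so $X$ is rational by Tsen's theorem. Since $H^1(\cO_{\widetilde X})$ injects into the corresponding group of a desingularization, it vanishes. The sequences
\[
0\to\cO_{\widetilde X}(j-1)\xrightarrow{h}\cO_{\widetilde X}(j)\to\cO_{\PP^1}(dj)\to0
\]
now show that $H^1(\cO_{\widetilde X}(j))=0$ for $j\geq0$, and that $B/hB=\bigoplus_{j\geq0}H^0(\cO_{\PP^1}(dj))$. Thus $B$ is generated by $B_1$, and $\dim_\Bbbk B_1=d+2$. We conclude by Reminder \ref{rem:classical}(B).
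\end{proof}

\begin{notrem}\label{not:scroll}
(A) Put $\cE:=\cO_{\PP^1}(a)\oplus\cO_{\PP^1}(d-a)$ and $T:=\PP(\cE)$. Let $H$ be the tautological class and $F$ the class of a fibre of $T\to\PP^1$. The natural map $\varphi:T\to\widetilde X\to X$ is an isomorphism over $X\setminus\Sing(X)$. For $m\geq0$ we set $R_m:=H^0(\cO_{\PP^1}(m))$ and
\[
B^{(m)}:=\bigoplus_{j\in\mathbb Z}H^0(T,jH+mF)=\bigoplus_{j\geq0}H^0\big(\PP^1,(\Sym^j\cE)(m)\big).
\]
So $B^{(0)}=B$, and $R_m$ is the part of degree zero of $B^{(m)}$.

(B) Let $0\leq m<d$. For $j\geq-1$, pushing down to $\PP^1$ shows that $jH+mF$ has no higher cohomology. In particular, the higher direct images of $\cO_T(mF)$ under $\varphi$ vanish. As $K_T=-2H+(d-2)F$, Serre duality gives $H^1(T,jH+mF)=0$ for $j\leq-2$ as well. Therefore
\begin{equation}\label{eq:CM}
H^i(B^{(m)})=0\ \text{ for } i\leq2,\qquad H^3(B^{(m)})_j=0\ \text{ for } j\geq-1.
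\end{equation}
Moreover, $h^3(B)_j=\chi(\cO_T(jH))=\frac12(j+1)(dj+2)$ for $j\leq-2$.

(C) The space $S_1\subset B_1=H^0(\cE)$ has no base points on $T$, so it generates $\cE$. We define the bundle $\cK$ by the exact sequence
\[
0\to\cK\to S_1\otimes\cO_{\PP^1}\to\cE\to0.
\]
It has rank $r-1$ and degree $-d$, and $h^0(\cK)=0$. Hence $h^1(\cK)=d-r+1$.
\end{notrem}

\subsection*{A linear presentation and the regularity}

\begin{proposition}\label{prop:pres}
For each $m\geq0$, the module $Q^{(m)}:=B^{(m)}/AR_m$ has dimension at most one and admits a presentation
\[
H^1\big((\textstyle\bigwedge^2\cK)(m)\big)\otimes S(-2)\to H^1\big(\cK(m)\big)\otimes S(-1)\to Q^{(m)}\to0.
\]
\end{proposition}

\begin{proof}
As $R_nR_m=R_{n+m}$ for all $n\geq0$, we have $B^{(m)}=BR_m$. So $Q^{(m)}$ is a quotient of $(B/A)^{m+1}$. This module has dimension at most one, because $\Sing(X)$ is finite.

Let $\cJ$ be the kernel of the surjection $\cO_{\PP^1}\otimes S\to\Sym\cE$. Twist by $\cO_{\PP^1}(m)$ and take cohomology. As $H^1(\cO_{\PP^1}(m))=0$, we find $Q^{(m)}\cong H^1(\cJ\otimes\cO_{\PP^1}(m))$. Locally on $\PP^1$, a basis of $\cK$ is part of a system of variables of $\cO_{\PP^1}\otimes S$ and generates $\cJ$. Hence the Koszul sequence
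\[
\textstyle\bigwedge^2\cK\otimes S(-2)\to\cK\otimes S(-1)\to\cJ\to0
\]
is exact. It remains to apply the right exact functor $H^1(\PP^1,\,\bullet\otimes\cO_{\PP^1}(m))$.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $X$ be as in Convention and Notation \ref{conv:ssr}. Then $\reg(X)\leq d-r+3$. Equality holds if $X$ is of maximal sectional regularity.
\end{theorem}

\begin{proof}
We have $Q^{(0)}=B/A$. By Proposition \ref{prop:pres} and Lemma \ref{lem:linear}(a), $\reg(B/A)\leq h^1(\cK)=d-r+1$. As $\reg(B)\leq1$ by \eqref{eq:CM}, it follows that $\reg(A)\leq d-r+2$. The second claim follows from $\reg(X)\geq\reg(\cC)$.
\end{proof}

\section{Surfaces of Type II}

\subsection*{Cohomology, depth and quadrics}

\begin{convention}\label{conv:II}
We keep the notation of Section 3. Let $5\leq r<d$ and let $X$ be of maximal sectional regularity and of type II; cones are allowed. Put
\[
k:=r-3\geq2,\qquad\delta:=d-k=d-r+3\geq4.
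\]
Let $\FF$ be a plane which meets $X$ in a curve of degree $\delta$, and let $L\subset S$ be its ideal, so that $\dim_\Bbbk L_1=k+1$. We set $Y:=X\cup\FF$ and $\tau(X):=(\depth(X),\depth(Y))$.
\end{convention}

The items of the next theorem are numbered as in \cite[Theorem 5.2]{BLPS2}. There, (b)(1) has the bound $d-r+3$, and (b)(4) says only that $h^2(\cI_Y(j))\geq h^2(\cI_Y(j-1))$ for $j\leq1$, with equality for $j=1$.

\begin{theorem}\label{thm:main}
In the situation of Convention and Notation \ref{conv:II} we have:
\begin{itemize}
\item[\rm(a)]
\begin{itemize}
\item[\rm(1)] $\reg(X)=d-r+3$ and $\e(X)\geq\binom{d-r+2}{2}$.
\item[\rm(2)] $h^1(\cI_X(j))=0$ for $j\leq1$, so that $X$ is linearly normal.
\item[\rm(3)] $h^2(\cI_X(j))\begin{cases}
=\e(X)&\text{if } j\leq0,\\
=\e(X)+r-d-1&\text{if } j=1,\\
\leq\max\{0,h^2(\cI_X(j-1))-1\}&\text{if } j>1,\\
=1&\text{if } j=d-r,\\
=0&\text{if } j>d-r.\end{cases}$
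\item[\rm(4)] $h^3(\cI_X(j))$ equals $\frac12(j+1)(dj+2)$ for $j\leq-2$, and vanishes for $j\geq-1$.
\end{itemize}
\item[\rm(b)]
\begin{itemize}
\item[\rm(1)] $\reg(Y)\leq\max\{3,d-2r+7\}\leq d-r+2$.
\item[\rm(2)] $H^1_*(\PP^r,\cI_Y)\cong H^1_*(\PP^r,\cI_X)$.
\item[\rm(3)] $h^2(\cI_Y(j))=h^2(\cI_X(j))-\binom{d-r+2-j}{2}$ for $j\geq0$, and this number vanishes for $j\geq d-r$.
\item[\rm(4)] $h^2(\cI_Y(j))=\e(X)-\binom{d-r+2}{2}$ for all $j\leq1$.
\item[\rm(5)] $h^2(\cI_Y(j))\leq\max\{0,h^2(\cI_Y(j-1))-1\}$ for $j>1$.
\item[\rm(6)] $h^3(\cI_Y(j))=0$ for $j\geq0$.
\item[\rm(7)] $h^2(\cI_Y)=0$ implies $H^2_*(\PP^r,\cI_Y)=0$.
\end{itemize}
\item[\rm(c)] The pair $\tau(X)$ is one of $(1,1)$, $(2,2)$, $(2,3)$. It equals $(2,3)$ if $d\leq2r-4$, and differs from $(2,3)$ if $d\geq3r-6$.
\item[\rm(d)] $h^0(\cI_X(2))\geq\binom r2-d-1$, and equality is equivalent to $\tau(X)=(2,3)$.
\end{itemize}
\end{theorem}

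\subsection*{An auxiliary result}
We first describe the linear forms which vanish on $\FF$.

\begin{lemma}\label{lem:plane}
In the situation of Convention and Notation \ref{conv:II} we have:
\begin{itemize}
\item[\rm(a)] There is a section $\sigma\in H^0(T,H-kF)$ such that $L_1=\sigma R_k$ in $B_1$.
\item[\rm(b)] The number $q:=h^1(\cK(k))$ satisfies
\[
d-3r+7\leq q\leq\max\{0,d-2r+4\}\leq d-r-1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $D$ be the fixed divisor of the linear system $L_1$ on $T$. It agrees with the scheme $\varphi^{-1}(X\cap\FF)$ outside a finite set. A general hyperplane $\mathbb H$ misses both $\Sing(X)$ and the image of this set. Hence $H\cdot D=\operatorname{length}(X\cap\FF\cap\mathbb H)=\delta$.

Let $\cG\subset\cE$ be the subsheaf generated by $L_1$. Suppose that $\cG$ has rank two. Then $D$ misses the general fibre, so it is a sum of $\delta$ fibres, and $\cG$ embeds into $\cE(-\delta)$. As $\cG$ is globally generated, we get the contradiction
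\[
k+1\leq h^0(\cG)=\deg(\cG)+2\leq d-2\delta+2=k+2-\delta.
\]
So $\cG\cong\cO_{\PP^1}(m)$ for some $m$. The inclusion $\cG\subset\cE$ is a section $\sigma$ of $H-mF$, and $L_1=\sigma W$ for a base point free subspace $W\subset R_m$. Thus $D$ is the divisor of $\sigma$, and $\delta=H\cdot D=d-m$. Therefore $m=k$, and $W=R_k$ as both have dimension $k+1$.

(b): By (a), $\cK$ contains the kernel $\cO_{\PP^1}(-1)^k$ of $R_k\otimes\cO_{\PP^1}\to\cO_{\PP^1}(k)$, so $h^0(\cK(1))\geq k$. As $\cK$ is a sum of $k+2$ line bundles of negative degree, it follows that
\[
\cK\cong\cO_{\PP^1}(-1)^k\oplus\cO_{\PP^1}(-\mu)\oplus\cO_{\PP^1}(-\nu),\qquad\mu,\nu\geq1,\quad\mu+\nu=\delta.
\]
Hence $q=\max\{0,\mu-k-1\}+\max\{0,\nu-k-1\}$. This is at least $\delta-2k-2=d-3r+7$. If it is not zero, it is at most $\delta-k-2=d-2r+4$. The last inequality holds because $5\leq r<d$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
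Put $Q:=Q^{(k)}(-1)$. By Proposition \ref{prop:pres}, $Q$ is generated by $Q_2$, we have $\dim_\Bbbk Q_2=q$, and Lemma \ref{lem:linear} applies to $Q$ with $c=2$ and $t=q$.

By Lemma \ref{lem:plane}(a) we have $L/(I\cap L)\cong LA=\sigma AR_k\cong(AR_k)(-1)$. So there are exact sequences
\begin{equation}\label{eq:LA}
0\to LA\to A_Y\to S/L\to0,\qquad 0\to LA\to B^{(k)}(-1)\to Q\to0.
\end{equation}
Both $S/L$ and $B^{(k)}(-1)$ have no local cohomology other than $H^3$, and this lives in negative degrees (see \eqref{eq:CM}). Therefore
\begin{equation}\label{eq:YQ}
H^1(A_Y)\cong H^0(Q),\qquad H^2(A_Y)\cong H^1(Q),\qquad H^3(A_Y)_j=0\ \text{ for } j\geq0.
\end{equation}

Next, the ideal $(I+L)/L\cong I/(I\cap L)$ of $S/L$ is non-zero, and it consists of multiples of the equation $g$ of the plane curve $X\cap\FF$. By Theorem \ref{thm:reg} it is generated in degrees $\leq\delta=\deg(g)$. So it is generated by $g$, and we get an exact sequence
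\begin{equation}\label{eq:XY}
0\to(S/L)(-\delta)\to A_Y\to A\to0.
\end{equation}
As $h^3(S/L)_{j-\delta}=\binom{\delta-1-j}{2}$, this sequence and \eqref{eq:YQ} give
\begin{equation}\label{eq:XQ}
H^1(A)\cong H^0(Q),\qquad h^2(A)_j=h^1(Q)_j+\binom{d-r+2-j}{2}\ \text{ for } j\geq0.
\end{equation}

Finally, \eqref{eq:CM} gives $H^2(A)\cong H^1(B/A)$. So Lemma \ref{lem:linear}(b), applied to $B/A=Q^{(0)}$ with $c=1$, shows that
\begin{equation}\label{eq:e}
h^2(A)_j=\e(X)\ \text{ for } j\leq0,\qquad h^2(A)_j\leq\max\{0,h^2(A)_{j-1}-1\}\ \text{ for } j\geq1.
\end{equation}
We now read off the assertions.

(b): By Lemma \ref{lem:linear}(a), $\reg(Q)\leq q+1$. So \eqref{eq:YQ} gives $\reg(Y)\leq q+3$ and $h^2(A_Y)_j=0$ for $j>q$. With Lemma \ref{lem:plane}(b), this proves (1) and the vanishing in (3). Claims (2) and (6) and the formula in (3) are contained in \eqref{eq:YQ} and \eqref{eq:XQ}. Lemma \ref{lem:linear}(b), applied to $Q$, proves (5) and shows that $h^2(A_Y)_j$ is constant for $j\leq1$. Its value at $j=0$ is given by (3) and \eqref{eq:e}, and this proves (4). Claim (7) follows from (4) and (5).

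(a): Claim (1) follows from Theorem \ref{thm:reg} and (b)(4). Claim (2) follows from \eqref{eq:XQ}, as $Q_j=0$ for $j\leq1$. In (3), the first and third lines are contained in \eqref{eq:e}, and the last two follow from (b)(3). For the second line, (b)(3) and (b)(4) give
\[
h^2(A)_1=\e(X)-\binom{d-r+2}{2}+\binom{d-r+1}{2}=\e(X)+r-d-1.
\]
As $\dim(B/A)\leq1$, we have $H^3(A)\cong H^3(B)$. So (4) holds by Notation and Reminder \ref{not:scroll}(B).

(c): By (a)(3), $H^2(A)\neq0$. Hence \eqref{eq:YQ} and \eqref{eq:XQ} show that
\[
\tau(X)=\begin{cases}(1,1)&\text{if } H^0(Q)\neq0,\\ (2,2)&\text{if } H^0(Q)=0\text{ and } Q\neq0,\\ (2,3)&\text{if } Q=0,\text{ that is, if } q=0.\end{cases}
\]
By Lemma \ref{lem:plane}(b), $q=0$ if $d\leq2r-4$, and $q>0$ if $d\geq3r-6$.

(d): By \eqref{eq:XY} and \eqref{eq:LA} we have $\dim_\Bbbk A_2=\dim_\Bbbk(A_Y)_2=6+h^0(\cE(k))-q=d+2r+2-q$. Subtracting this from $\binom{r+2}{2}$ gives
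\begin{equation}\label{eq:quadrics}
h^0(\cI_X(2))=\binom r2-d-1+q.
\end{equation}
We saw in (c) that $q=0$ if and only if $\tau(X)=(2,3)$.\qed

\section{The Index of Normality}

\subsection*{A bound and its consequences}
The \emph{index of normality} of $X$ is $N(X):=\sup\{j\mid h^1(\cI_X(j))\neq0\}$. We write $\beta_{i,j}(X):=\dim_\Bbbk\operatorname{Tor}^S_i(\Bbbk,A)_{i+j}$. Statements (b) and (c) below were obtained in \cite[Section 6]{BLPS2} under the hypothesis $N(X)\leq d-r$, which was left open there.

\begin{corollary}\label{cor:N}
In the situation of Convention and Notation \ref{conv:II} we have:
\begin{itemize}
\item[\rm(a)] $N(X)\leq d-2r+5\leq d-r$.
\item[\rm(b)] $\beta_{i,d-r+2}(X)=\binom{r-2}{i-1}$ for all $i\geq1$.
\item[\rm(c)] Every $(d-r+3)$-secant line to $X$ lies in $X$ or in $\FF$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): By \eqref{eq:XQ}, $N(X)\leq\reg(Q)$. If $q=0$, this is $-\infty$. Otherwise it is at most $q+1\leq d-2r+5$.

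(b): By Theorem \ref{thm:main}(b)(1), $\reg(A_Y)\leq\delta-2$. So \eqref{eq:XY} gives $\operatorname{Tor}^S_i(\Bbbk,A)_{i+\delta-1}\cong\operatorname{Tor}^S_{i-1}(\Bbbk,S/L)_{i-1}$, and this space has dimension $\binom{r-2}{i-1}$.

(c): The ideal of $Y$ is generated in degrees less than $\delta$. So every $\delta$-secant line to $X$ lies in $Y$.
\end{proof}

\begin{remark}
Question (P) of \cite[Problem and Remark 7.7]{BLPS2} asks whether each of the conditions $N(X)\leq d-r$ and $\beta_{1,d-r+2}(X)=1$ characterizes type II. Both fail for type I by \cite[Theorems 4.2 and 4.3]{BLPS2}, so Corollary \ref{cor:N}(a),(b) answers this affirmatively. By Corollary \ref{cor:N}(c), the proper $(d-r+3)$-secant lines to a surface of type II form a dense subset of the Grassmannian $\mathbb G(1,\FF)$. So do the lines cut out on $\FF$ by general hyperplanes. Hence questions (Q) and (R), posed at the same place, have affirmative answers too.
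\end{remark}

\subsection*{Comparison with computed examples}

\begin{example}
Six Betti tables of surfaces of type II in $\PP^6$ are computed in \cite[Examples 7.4--7.6]{BLPS2}. From them one reads off $q$ by \eqref{eq:quadrics} and $\reg(Y)$ by \eqref{eq:XY}:
\[
\begin{array}{c|cccccc}
d&8&11&11&11&12&12\\ \hline
q&0&3&2&0&4&3\\
\reg(Y)&3&6&5&3&7&6
\end{array}
\]
The bound $\reg(Y)\leq q+3$ is attained in all six cases. The first bound of Theorem \ref{thm:main}(b)(1) is attained in each of the three degrees.
\end{example}

\end{document}
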